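\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}
\newcommand{\sgmr}{\sigma(G,m,r)}
\newcommand{\nul}{\varnothing}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Revolutionaries and spies:\\ The spy-good graphs are the dually chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two teams, one of $r$ \emph{revolutionaries} and one of \emph{spies}, take turns moving on a graph $G$. The revolutionaries try to gather $m$ of their members at a vertex that no spy reaches in time. Let $\sgmr$ be the least number of spies that can always stop them. The graph is \emph{spy-good} if $\sgmr=\FL{r/m}$ whenever $r/m<|V(G)|$. Butterfield, Cranston, Puleo, West, and Zamani proved that webbed trees are spy-good and asked for a characterization. We prove that a graph is spy-good if and only if it is dually chordal. In particular, interval graphs are spy-good, and spy-good graphs can be recognized in linear time.

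We also settle two further conjectures of the same authors. On the hypercube $Q_d$ with $d\ge r$, at least $r-2m+2$ spies are needed, and the exact value is $r-m+1$ when $d\ge\min\{2r-1,\,27m^4\CL{\log_2r}\}$. On large complete bipartite graphs, $\sgmr$ is not asymptotic to $\frac{3r}{2m}$: it exceeds $1.549\frac rm$ when $m$ and $r/m$ are large, and it is always less than $\frac{14}{9}\frac rm+1$.
\end{abstract}

\section{Introduction}

The game of Revolutionaries and Spies, due to Beck, is played on a finite graph $G$ by $r$ \emph{revolutionaries} and $s$ \emph{spies}, with perfect information. The revolutionaries choose their starting vertices, and the spies choose theirs in response; we call this round $0$. In every later round the revolutionaries move and then the spies move, each player crossing at most one edge. A vertex holding at least $m$ revolutionaries hosts a \emph{meeting}, which is \emph{guarded} if the vertex also holds a spy. The revolutionaries win if some round ends with an unguarded meeting, and otherwise the spies win. We assume $r\ge m$ and write $\sgmr$ for the least $s$ with which the spies win.

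If $r/m<|V(G)|$, then the revolutionaries can open with $\FL{r/m}$ meetings. The spies can always win by shadowing all but $m-1$ of the revolutionaries. Hence
\[
\FL{r/m}\le\sgmr\le r-m+1 .
\]
Following Butterfield, Cranston, Puleo, West, and Zamani~\cite{BCPWZ}, we call $G$ \emph{spy-good} if the lower bound is attained whenever $r/m<|V(G)|$, and \emph{spy-bad} for given $m$ and $r$ if the upper bound is attained.

Smyth proved that trees are spy-good. Cranston, Smyth, and West~\cite{CSW} published a proof and also solved the game on unicyclic graphs. Howard and Smyth~\cite{HS} studied grids and showed that taking a distance power never increases $\sigma$. Mitsche and Pra\l at~\cite{MP} studied random graphs. The tree theorem was extended in~\cite{BCPWZ} to \emph{webbed trees}, which arise from rooted trees by adding edges between siblings, and then to the graphs obtained from these by distance powers and by expanding vertices into cliques. That paper asks which graphs are spy-good and conjectures that all interval graphs are.

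Our main result answers this question. A graph is \emph{dually chordal} if there is a tree on its vertex set in which each of its closed neighborhoods induces a subtree. This class was studied by Brandst\"adt, Dragan, Chepoi, and Voloshin~\cite{BDCV}.

\begin{thm}\label{main}
A graph is spy-good if and only if it is dually chordal.
\end{thm}

Section~\ref{dualsec} gives the strategy for the spies. It places them by the formula used for trees in~\cite{CSW} and for webbed trees in~\cite{BCPWZ}; what is new is a proof that the placement can be maintained on every dually chordal graph. Section~\ref{goodsec} proves the converse in a strong form: on any other graph, for $m=2$ and a suitable $r$, the revolutionaries defeat $\FL{r/2}$ spies by the end of round $1$.

Section~\ref{cubesec} concerns the hypercube $Q_d$. For $d\ge r$, it is shown in~\cite{BCPWZ} that $\sigma(Q_d,2,r)=r-1$ and $\sigma(Q_d,m,r)\ge r-39m$, and it is suggested that the revolutionaries can defeat $r-2m$ spies. We prove that they defeat $r-2m+1$ spies. We then show that $Q_d$ is spy-bad for every $m$ when $d\ge 2r-1$, and also when $d\ge27m^4\CL{\log_2r}$. For fixed $m$, the logarithmic order is best possible.

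Section~\ref{bipsec} concerns complete bipartite graphs with at least $2r$ vertices in each part. The bounds in~\cite{BCPWZ} place the coefficient of $r/m$ between $3/2$ and $1+1/\sqrt3\approx1.577$ for large $m$, and the value $3/2$ is conjectured there. We disprove this conjecture and confine the coefficient to the interval from $1.549$ to $14/9\approx1.556$.

Two problems remain open. We do not determine the exact coefficient for complete bipartite graphs. We also do not know whether $Q_d$ is spy-bad for all $m$ throughout the range $d\ge r$.

\section{Dually Chordal Graphs}\label{dualsec}

Let $V=V(G)$. We write $N[v]$ for the closed neighborhood of $v$ in $G$, and $N[A]=\bigcup_{v\in A}N[v]$.

\begin{defin}
A \emph{host tree} for $G$ is a tree $T$ with vertex set $V$ such that $N[v]$ induces a subtree of $T$ for every $v\in V$. Thus $G$ is dually chordal when it has a host tree.
\end{defin}

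In a webbed tree, $N[v]$ consists of $v$, its parent (if any), its children, and some of its siblings. The underlying rooted tree is therefore a host tree.

For the rest of this section, fix a host tree $T$ and a root $z$. A nonempty vertex set is \emph{connected} if it induces a subtree of $T$, and the \emph{components} of a set are its maximal connected subsets. Let $C(v)$ be the set of children of $v$, and let $D(v)$ be the set of descendants of $v$, including $v$.

\begin{defin}[\cite{CSW}]
Given a placement of the revolutionaries, let $r(U)$ be the number of them in a set $U$. The \emph{standard position} of the spies has $s(v)$ spies at $v$, where
\begin{equation}\label{standard}
s(v)=\FL{\frac{r(D(v))}m}-\sum_{x\in C(v)}\FL{\frac{r(D(x))}m}.
\end{equation}
We write $s(U)=\sum_{v\in U}s(v)$.
\end{defin}

Summing \eqref{standard} over $D(v)$ gives $s(D(v))=\FL{r(D(v))/m}$. In particular, the standard position uses exactly $\FL{r/m}$ spies. The next lemma shows that each $s(v)$ is nonnegative and that all meetings are guarded.

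\begin{lem}\label{round}
If $S$ is connected, then $s(S)\ge\FL{r(S)/m}$. If also $z\in S$, then $s(V-S)\le\FL{r(V-S)/m}$.
\end{lem}
\begin{proof}
Let $v$ be the vertex of $S$ nearest to $z$, and let $B$ be the set of vertices outside $S$ whose parents are in $S$. The set $D(v)$ is the disjoint union of $S$ and the sets $D(x)$ for $x\in B$. Since $\sum\FL{a_i}\le\FL{\sum a_i}$,
\[
s(S)=\FL{\frac{r(D(v))}m}-\sum_{x\in B}\FL{\frac{r(D(x))}m}\ge\FL{\frac{r(S)}m}.
\]
If $v=z$, then $s(V-S)=\sum_{x\in B}\FL{r(D(x))/m}\le\FL{r(V-S)/m}$.
\end{proof}

We next compare two placements of the $r$ revolutionaries. Primes refer to the second placement and its standard position.

\begin{lem}\label{twosets}
Let $P$ and $K$ be connected sets with $P\cup K=V$. If $r(P)+r'(K)\ge r$, then $s(P)+s'(K)\ge\FL{r/m}$.
\end{lem}
\begin{proof}
The statement is symmetric in the two placements, so we may assume $z\in P$. By Lemma~\ref{round},
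\[
\FL{r/m}-s(P)=s(V-P)\le\FL{\frac{r(V-P)}m}\le\FL{\frac{r'(K)}m}\le s'(K).\qedhere
\]
\end{proof}

\begin{thm}\label{spieswin}
On a dually chordal graph, $\FL{r/m}$ spies can end every round in the standard position. Hence they win.
\end{thm}
\begin{proof}
The spies take the standard position in round $0$. Suppose that they are in the standard position and the revolutionaries move; primes refer to the new placement. We must match the spies to the places of the new standard position so that each spy travels at most one edge. By Hall's Theorem, it suffices to prove
\begin{equation}\label{hall}
s'(A)\le s(N[A])\qquad\text{for all }A\subseteq V.
\end{equation}
For $a\in A$, the connected set $N[a]$ lies in one component of $N[A]$. Summing over these components, we see that \eqref{hall} follows if $s'(A)\le s(S)$ whenever $S$ is connected and $N[A]\subseteq S$.

Fix such $A$ and $S$, and let $Y=N[V-S]$. Note that $Y$ contains $V-S$ and is disjoint from $A$. Let $K$ be a component of $Y$, and put $J=K-S$ and $P=V-J$. Each component of $V-S$ lies in one component of $Y$, so $J$ is a union of components of $V-S$. Thus $P$ consists of $S$ and the other components of $V-S$. Each of these is joined to $S$ by an edge of $T$, so $P$ is connected. Also $P\cup K=V$.

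For $v\in J$, the set $N[v]$ is connected, lies in $Y$, and meets $K$. Hence $N[v]\subseteq K$. Every revolutionary that began the round in $J$ is therefore now in $K$, so $r(P)+r'(K)\ge r$. Lemma~\ref{twosets} yields $s'(K)\ge s(J)$.

As $K$ ranges over the components of $Y$, the sets $J$ partition $V-S$. Hence $s'(Y)\ge s(V-S)$, and
\[
s'(A)\le\FL{r/m}-s'(Y)\le\FL{r/m}-s(V-S)=s(S).\qedhere
\]
\end{proof}

The theorem also yields bounds for other graphs. An induced subgraph $H$ of $G$ is a \emph{retract} if some map $V(G)\to V(H)$ fixes $V(H)$ pointwise and sends adjacent vertices to equal or adjacent vertices.

\begin{cor}\label{cover}
If $V(G)$ is covered by $k$ dually chordal retracts, then $\sgmr\le k\FL{r/m}$.
\end{cor}
\begin{proof}
Assign $\FL{r/m}$ spies to each retract $H$, and let them play on $H$ against the images of the revolutionaries. The images move legally, and a meeting at a vertex of $H$ is also a meeting of the images.
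\end{proof}

Each set $N[u]$ induces a retract (send all other vertices to $u$), and a star centered at $u$ is a host tree for it. Thus Corollary~\ref{cover} includes the bound $\sgmr\le\gamma(G)\FL{r/m}$ of~\cite{BCPWZ}, where $\gamma(G)$ is the domination number.

\section{Spy-good Graphs}\label{goodsec}

A family of sets has the \emph{Helly property} if every pairwise intersecting subfamily has a common element. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. We use the following classical result.

\begin{thm}[Duchet~\cite{Du}, Flament~\cite{Fl}, Slater~\cite{Sl}]\label{hypertree}
Let $\mathcal F$ be a family of nonempty subsets of a finite set $V$. There is a tree on $V$ in which every member of $\mathcal F$ induces a subtree if and only if $\mathcal F$ has the Helly property and its intersection graph is chordal.
\end{thm}

As in~\cite{BCPWZ}, a strategy for the spies is \emph{conformal} if every round ends with at least $\FL{r(v)/m}$ spies at each vertex $v$, where $r(v)$ counts the revolutionaries at $v$. The next theorem includes Theorem~\ref{main}.

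\begin{thm}\label{char}
For a graph $G$ with $n$ vertices, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is dually chordal.
\item[(b)] For all $m$ and $r$, there is a conformal strategy for $\FL{r/m}$ spies.
\item[(c)] $G$ is spy-good.
\item[(d)] For $m=2$ and $1\le k\le n/2$, it is possible for $k$ spies to survive rounds $0$ and $1$ against $2k+1$ revolutionaries.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{spieswin} and Lemma~\ref{round} show that (a) implies (b). The implications from (b) to (c) and from (c) to (d) are immediate. Suppose that (a) fails; we show that (d) fails. Let $m=2$. If some $N[v]$ holds two revolutionaries and no spy after round $0$, then the revolutionaries win by meeting at $v$. By Theorem~\ref{hypertree}, one of two cases occurs.

\smallskip
{\bf Case 1:} \emph{The closed neighborhoods lack the Helly property.}
Let $N[v_1],\ldots,N[v_\ell]$ be a minimal pairwise intersecting family with no common vertex, so $\ell\ge3$. For $i\in\{1,2,3\}$, minimality gives a vertex $u_i$ lying in every $N[v_j]$ with $j\ne i$. Three revolutionaries start at $u_1,u_2,u_3$. Every $N[v_j]$ holds at least two of them, and a single spy lies outside some $N[v_j]$. Thus (d) fails for $k=1$.

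\smallskip
{\bf Case 2:} \emph{The intersection graph has an induced cycle $N[v_1],\ldots,N[v_\ell]$ with $\ell\ge4$.}
Write $N_i=N[v_i]$, with indices modulo $\ell$, and let $k=\FL{\ell/2}$. No vertex lies in three of these sets. Choose $u_i\in N_i\cap N_{i+1}$, and place one revolutionary at each $u_i$. If $\ell$ is even, place one more at $u_1$. This uses $2k+1$ revolutionaries. Each $N_i$ contains $u_{i-1}$ and $u_i$, so each $N_i$ must receive a spy. When $\ell=2k+1$, this is impossible for $k$ spies.

When $\ell=2k$, it forces each $N_i$ to hold exactly one spy. Some spy must guard the meeting at $u_1$, and this is then the only spy in $N_1\cup N_2$. In round $1$, one revolutionary from $u_1$ meets the one from $u_\ell$ at $v_1$, while the other meets the one from $u_2$ at $v_2$. Only one of these meetings can be guarded.
\end{proof}

The instances in (d) satisfy $n\ge r-m+1$. The characterization is therefore unchanged if one imposes that inequality throughout, as is done in~\cite{BCPWZ}.

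Dually chordal graphs can be recognized in linear time. Moreover, every induced subgraph of $G$ is dually chordal if and only if $G$ is strongly chordal, and the strongly chordal graphs include the interval graphs; see~\cite{BDCV} for these facts.

\begin{cor}
Spy-good graphs can be recognized in linear time. All induced subgraphs of $G$ are spy-good if and only if $G$ is strongly chordal. In particular, every interval graph is spy-good.\qed
\end{cor}

\section{Hypercubes}\label{cubesec}

We identify the vertices of $Q_d$ with the subsets of $[d]=\{1,\ldots,d\}$, so that
\begin{equation}\label{dist}
\dist(v,u)=|v|+|u|-2|v\cap u|.
\end{equation}
Assume $m\ge2$. Revolutionaries at $m$ distinct singletons can meet at their union after $m-1$ rounds. The bound $r-39m$ in~\cite{BCPWZ} comes from this attack, with the union chosen at random. We choose it by linear algebra instead, using the floating-variable argument of Beck and Fiala~\cite{BF}.

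\begin{lem}\label{half}
For subsets $F_1,\ldots,F_k$ of a finite set $E$, there is a set $D\subseteq E$ such that $|D|\ge(|E|-k)/2$ and $|D\cap F_i|\le|F_i|/2$ for all $i$.
\end{lem}
\begin{proof}
Consider the polytope of vectors $y\in[-1,1]^E$ with $\sum_{e\in F_i}y_e=0$ for all $i$. It contains $0$, so it has an extreme point $y$. At most $k$ coordinates of $y$ lie in $(-1,1)$, since otherwise some nonzero solution of the $k$ equations is supported on these coordinates, and $y$ can be moved along it in both directions. Replacing $y$ with $-y$ if necessary, we may assume that the set $D=\{e: y_e=1\}$ has size at least $(|E|-k)/2$. Now $0=\sum_{e\in F_i}y_e\ge|D\cap F_i|-|F_i-D|$.
\end{proof}

\begin{thm}\label{cube1}
If $d\ge r$, then $\sigma(Q_d,m,r)\ge r-2m+2$.
\end{thm}
\begin{proof}
The revolutionaries start at $\{1\},\ldots,\{r\}$. Let the spies start at $v_1,\ldots,v_s$, where $s\le r-2m+1$. Apply Lemma~\ref{half} to the subsets $v_i\cap[r]$ of $[r]$. The resulting set has size at least $m-1/2$, so it contains an $m$-set $u$. Since $|u\cap v_i|\le|v_i|/2$, \eqref{dist} gives $\dist(v_i,u)\ge m$ for all $i$. The revolutionaries meet at $u$ in round $m-1$ and win.
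\end{proof}

To reach the trivial upper bound, the revolutionaries start together and choose their directions only after seeing the spies.

\begin{thm}\label{cube2}
If $d\ge2r-1$, then $\sigma(Q_d,m,r)=r-m+1$.
\end{thm}
\begin{proof}
We defeat $r-m$ spies. All revolutionaries start at $\nul$. Suppose that $k$ spies start at nonempty sets $v_1,\ldots,v_k$ and the other $r-m-k$ start at $\nul$. Obtain $E$ from $[d]$ by deleting one element of each $v_i$, and apply Lemma~\ref{half} to the sets $v_i\cap E$. We obtain $D$ with $|D\cap v_i|<|v_i|/2$ for all $i$ and $|D|\ge(d-2k)/2$. Since $|D|$ is an integer, $|D|\ge r-k$.

In round $1$, the revolutionaries occupy $r-k$ distinct singletons contained in $D$. After the spies respond, at least $m$ of these singletons hold no spy that started at $\nul$. Let $u$ be the union of $m$ such singletons. The revolutionaries on them meet at $u$ in round $m$. A spy that started at $\nul$ has distance at least $m$ from $u$ after round $1$. A spy that started at $v_i$ had distance more than $m$ from $u$ after round $0$, by \eqref{dist}. No spy reaches $u$ by the end of round $m$.
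\end{proof}

When $r$ is much larger than $d$, we replace the singletons with the words of a random code. The tracing step below is that of the traceability codes of Chor, Fiat, and Naor~\cite{CFN}, adapted to tolerate the head start of a spy.

\begin{thm}\label{cube3}
If $d\ge27m^4\CL{\log_2r}$, then $\sigma(Q_d,m,r)=r-m+1$.
\end{thm}
\begin{proof}
Let $L=\CL{\log_2r}$, $t=3m^2L$, and $q=9m^2$. Fix $t$ disjoint blocks of size $q$ in $[d]$. The revolutionaries start at $\nul$, and $r-m$ spies take their positions. Form sets $A_1,\ldots,A_r$, each by choosing one element from every block, with all choices uniform and independent. For each $m$-set $I\subseteq[r]$, let $U_I=\bigcup_{i\in I}A_i$. We claim that with positive probability:
\begin{enumerate}
\item[(1)] $|A_i\cap A_j|<2L$ whenever $i\ne j$;
\item[(2)] $|v\cap U_I|<|v|/2$ for every $I$ and every initial spy vertex $v$ with $|v|>2mL$.
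\end{enumerate}
A given pair violates (1) with probability at most $\binom t{2L}q^{-2L}\le(e/6)^{2L}<r^{-2}$. Thus (1) fails with probability less than $1/2$. For (2), a fixed set $Z$ lies in $U_I$ with probability at most $(m/q)^{|Z|}\le16^{-|Z|}$, by a union bound over the assignments of its elements to indices in $I$. A given pair $(v,I)$ therefore violates (2) with probability at most $2^{|v|}16^{-|v|/2}=2^{-|v|}\le r^{-2m}/2$. There are at most $r^{m+1}$ such pairs, so the claim holds. Fix sets satisfying (1) and (2).

In the first $t$ rounds, revolutionary $i$ walks to $A_i$. The revolutionaries indexed by $I$ can then meet at $U_I$ in $|U_I|-t$ further rounds. Consider a spy that started at $v$ and ends round $t$ at $w$. Say that it \emph{blocks} $I$ if $\dist(w,U_I)\le|U_I|-t$. Let the spy \emph{mark} one index $j$ maximizing $|w\cap A_j|$. We show that every set it blocks contains its mark.

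Suppose that it blocks $I$. Then $\dist(v,U_I)\le|U_I|$, so $|v\cap U_I|\ge|v|/2$. By (2), $|v|\le2mL$, and hence $|w|\le t+2mL$. By \eqref{dist}, blocking means $|w\cap U_I|-|w-U_I|\ge t$. It follows that $|w\cap U_I|\ge t$ and $|w-U_I|\le mL$. Thus $|w\cap A_i|\ge t/m=3mL$ for some $i\in I$. For $j\notin I$, on the other hand,
\[
|w\cap A_j|\le|w-U_I|+\sum_{i\in I}|A_i\cap A_j|<3mL.
\]
Hence the mark lies in $I$.

At most $r-m$ indices are marked, so some $m$-set $I$ is blocked by no spy. The revolutionaries win at $U_I$.
\end{proof}

Since $2^d$ spies always win, $Q_d$ can be spy-bad only when $d\ge\log_2(r-m+1)$. For fixed $m$, Theorem~\ref{cube3} is therefore sharp up to a constant factor in $d$.

\section{Complete Bipartite Graphs}\label{bipsec}

In this section $G$ is a complete bipartite graph with parts $X_1$ and $X_2$. We assume that $G$ is \emph{$r$-large}, meaning that each part has at least $2r$ vertices. Let $R=r/m$. Table~\ref{bounds} compares our bounds with those of~\cite{BCPWZ}, where the cases $m=2$ and $m=3$ are solved exactly.

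\begin{table}[hbt]
\centering
\caption{The coefficient of $R$ in $\sgmr$ when $m$ and $R$ are large}\label{bounds}
\smallskip
\begin{tabular}{l|c|c}
&Lower bound&Upper bound\\ \hline
\cite{BCPWZ}&$1.5-o(1)$&$1+1/\sqrt3\approx1.577$\\
Theorems~\ref{biplower} and~\ref{bipupper}&$1.549$&$14/9\approx1.556$
\end{tabular}
\end{table}

\begin{defin}
A vertex is \emph{open} if it holds no spy. The \emph{threat} $t_j$ of a position is the largest number of open vertices of $X_j$ at which the revolutionaries can simultaneously have meetings after one move.
\end{defin}

Only spies in $X_{3-j}$ can reach an open vertex of $X_j$ in one move. A winning strategy must therefore end every round with at least $t_j$ spies in $X_{3-j}$. Our positions never have more than $r$ spies in a part, so each part has at least $r$ open vertices.

\begin{lem}\label{swarm}
Suppose that $X_{3-j}$ holds $h$ revolutionaries and that $n$ open vertices of $X_j$ hold exactly $a$ revolutionaries each, where $a<m$ and $n\ge0$. Then
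\[
t_j\ge\FL{\min\left\{\frac h{m-a},\ \frac{h+na}m\right\}}.
\]
\end{lem}
\begin{proof}
The $h$ revolutionaries complete as many of the $n$ groups to size $m$ as they can. If they complete all of them, then the rest form meetings at other open vertices.
\end{proof}

We begin with the lower bound. The revolutionaries start in groups of a carefully chosen size in one part, and every group that attracts a spy then leaves. The few spies in the other part cannot cover enough of the groups that remain. A two-round attack of this kind is used in~\cite{BCPWZ} for $m\in\{2,3\}$ with single revolutionaries; the gain here comes from using different group sizes in the two parts.

\begin{thm}\label{biplower}
If $m$ and $r/m$ are sufficiently large and $G$ is an $r$-large complete bipartite graph, then $\sgmr>1.549\,r/m$.
\end{thm}
\begin{proof}
Let $x=0.549$ and $u=0.433$. If the statement fails, then there is a sequence of games with $m,R\to\infty$ in which $\FL{(1+x)R}$ spies win. All limits refer to this sequence, and we pass to subsequences as needed.

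The revolutionaries start in $X_1$, forming as many groups of size $\CL{um}$ as possible on distinct vertices. Those left over use one further vertex. Let $s_j$ spies start in $X_j$. Since $t_2=\FL R$, we have $s_1\ge\FL R$. We may thus assume $s_2/R\to y$, where $0\le y\le x$. Put
\[
z=uy,\qquad p=u(1+x-y),\qquad w=1-\frac{0.5491}{1-z}.
\]
Then $0\le z\le0.237717$, $p=0.670717-z$, and $0<w<1$. We need two inequalities:
\begin{equation}\label{numeric}
\frac p{1-u}>1-z\qquad\text{and}\qquad\frac{1-p}{1-w}>x+z.
\end{equation}
The first reduces to $0.103717>0.433z$, which holds. The second reduces to
\[
(1-z)(0.329283+z)-0.5491(0.549+z)>0.
\]
The left side is concave in $z$. It exceeds $0.02$ at $z=0$ and exceeds $0.0002$ at $z=0.237717$, so the second inequality also holds.

In round $1$, the revolutionaries select $s_1$ groups, including all groups that share a vertex with a spy. There are enough groups, since $1+x<1/u$. The selected revolutionaries, $(p+o(1))r$ in number, move to $X_2$. There they form as many groups of size $\CL{wm}$ as possible on distinct vertices, with those left over on one further vertex. We may assume that the spies' response leaves $(k+o(1))R$ spies in $X_2$, for some constant $k$.

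There remain $((1-p)/u+o(1))R$ groups in $X_1$. Only spies coming from $X_2$ can have reached them, so at most $(y+o(1))R$ of them hold spies. Lemma~\ref{swarm} and \eqref{numeric} give
\[
k\ge\min\left\{\frac p{1-u},\ p+(1-p)-uy\right\}=1-z.
\]
In $X_2$ there are $(p/w+o(1))R$ groups, and at most $(k+o(1))R$ of them hold spies. Lemma~\ref{swarm} now gives
\begin{equation}\label{second}
1+x-k\ge\min\left\{\frac{1-p}{1-w},\ 1-wk\right\}.
\end{equation}
However, $1+x-k\le x+z<(1-p)/(1-w)$ by \eqref{numeric}. Also $(1-w)k\ge0.5491>x$, so $1+x-k<1-wk$. This contradicts \eqref{second}.
\end{proof}

The theorem applies in particular to large multiples of $3$, where the conjectured value $\frac{3r}{2m}$ was expected to be most accurate.

For the upper bound we use the greedy migration of~\cite{BCPWZ}, but we choose differently how many spies to put in each part. The improvement comes from the fact that one of the two parts has all its spies newly placed in each round. From now on, let
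\[
x=5/9,\qquad f=\FL R,\qquad b=\CL{xR},\qquad s=f+b.
\]

\begin{lem}\label{cubic}
If $\alpha,\beta\in[x,1]$ and $\alpha+\beta\ge1+x$, then
$\displaystyle\frac{\alpha(1-\alpha)}x+\frac{\beta(1-\beta)}\alpha<x$.
\end{lem}
\begin{proof}
Since $\beta\ge1+x-\alpha>1/2$, we have $\beta(1-\beta)\le(1+x-\alpha)(\alpha-x)$. After multiplying by $x\alpha$, it suffices to prove that
\[
P=\alpha^3-(1-x)\alpha^2-x(1+x)\alpha+x^2(1+x)
\]
is positive. With $h=9\alpha-19/3\ge-4/3$, we compute
\[
729P=h^2(h+15)-\frac h3+\frac7{27}\ge h^2-\frac h3+\frac7{27}>0.\qedhere
\]
\end{proof}

\begin{defin}
Let $s_j$ be the number of spies in $X_j$. A position with $s$ spies is \emph{stable} if (1) the spies occupy distinct vertices and $b\le s_j\le f$ for both $j$, (2) $t_j\le s_{3-j}$ for both $j$, and (3) all meetings are guarded.

Suppose that the revolutionaries have just moved from a stable position. For an integer $k$ with $b\le k\le f$, the \emph{migration} $M_k$ is the following response. Put $s_2'=k$, $s_1'=s-k$, and $n_j=\min\{s_j',s_{3-j}\}$. Exactly $s_j'-n_j$ spies \emph{stay} in $X_j$, namely those whose vertices now hold the most revolutionaries. The others cross to the opposite part. The spies that \emph{enter} $X_j$ take distinct vertices holding the most revolutionaries, among the vertices without a staying spy. Ties are broken in any fixed way.
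\end{defin}

Since $(s_j'-n_j)+n_{3-j}=s_j$, exactly $n_j$ spies enter $X_j$, and $X_j$ ends with $s_j'$ spies. We define $M_k$ also in round $0$, by treating all spies as entering, so that $n_j=s_j'$. In all cases $n_j\ge b$. Let $m\rho_j$ be the current number of revolutionaries in $X_j$, so $\rho_1+\rho_2=R$.

\begin{lem}\label{threat}
If $t_j\ge h$ after a migration, where $h$ is a positive integer, then $\rho_{3-j}\ge h-h(R-h)/n_j$.
\end{lem}
\begin{proof}
Take $h$ open vertices of $X_j$ at which meetings can be formed simultaneously. Together they hold at least $m(h-\rho_{3-j})$ revolutionaries. Each of the $n_j$ vertices taken by entering spies holds at least as many revolutionaries as any open vertex of $X_j$. Hence
\[
R-\rho_{3-j}=\rho_j\ge(h-\rho_{3-j})(1+n_j/h),
\]
which rearranges to the claim.
\end{proof}

\begin{thm}\label{bipupper}
If $G$ is an $r$-large complete bipartite graph, then
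\[
\sgmr\le\FL{\frac rm}+\CL{\frac{5r}{9m}}<\frac{14}9\,\frac rm+1.
\]
\end{thm}
\begin{proof}
If $R<2$, then there is never more than one meeting. Two spies win by starting in opposite parts and exchanging parts in every round, one of them landing on the meeting if there is one. Since $s\ge2$, we may assume $R\ge2$, and then $b\le f$. We show that in round $0$, and after any move from a stable position, some migration produces a stable position. Condition (1) always holds.

\smallskip
\emph{Some migration satisfies (2).}
Every threat is at most $f$, so there is a least $k\in\{b,\ldots,f\}$ such that $t_1\le k$ after $M_k$. Let $\ell=s-k+1$, and suppose that $t_2\ge\ell$ after $M_k$. Then $\ell\le f$, so $k>b$. By the choice of $k$, we have $t_1\ge k$ after $M_{k-1}$. Let $n_1$ refer to $M_{k-1}$ and $n_2$ to $M_k$. Applying Lemma~\ref{threat} to both migrations and adding yields
\begin{equation}\label{sum}
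k+\ell-R\le\frac{k(R-k)}{n_1}+\frac{\ell(R-\ell)}{n_2}.
\end{equation}
In round $0$ we have $n_1=\ell$ and $n_2=k$. In later rounds, $n_1=\min\{\ell,s_2\}$ and $n_2=\min\{k,s_1\}$. Since $k+\ell=s_1+s_2+1$, either $n_1=\ell$ or $n_2=k$. By the symmetry of \eqref{sum}, assume $n_2=k$. We also have $n_1\ge xR$, both $k$ and $\ell$ lie in $[xR,R]$, and $k+\ell=s+1>(1+x)R$. The left side of \eqref{sum} therefore exceeds $xR$. By Lemma~\ref{cubic} with $\alpha=k/R$ and $\beta=\ell/R$, the right side is less than $xR$. This contradiction shows that $M_k$ satisfies (2).

\smallskip
\emph{This migration satisfies (3).}
The revolutionaries in $X_j$ can form $\FL{\rho_j}$ meetings at open vertices of $X_{3-j}$. By (2), $s_j'\ge\FL{\rho_j}$, so $X_j$ has at most $s_j'$ meetings. Suppose that one of them is unguarded. Then every spy that entered $X_j$ guards a meeting, but some spy in $X_j$ does not. The latter is a staying spy, so this is not round $0$, and $n_j=s_{3-j}$.

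By the rule for choosing the staying spies, every meeting at a vertex of $X_j$ that held a spy when the round began is guarded by a staying spy. Thus the unguarded meeting and the $s_{3-j}$ meetings guarded by entering spies all lie at vertices that were open when the round began. The previous position therefore had $t_j>s_{3-j}$, contrary to its stability.
\end{proof}

\end{document}
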